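\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\per}{\textup{per}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\title{A short proof of the existence and spectral theorems for\\
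multiple fronts and pulses in spatially periodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bengel and de Rijk proved that nondegenerate stationary fronts and pulses of a
spatially periodic semilinear system can be concatenated or repeated
periodically, and that the resulting solutions inherit the isolated eigenvalues
of their building blocks with algebraic multiplicity. We give a short proof of
these theorems, including the versions with exponential weights and with a Bloch
parameter. We take the direct sum of the linearization with the linearizations
about the periodic states between the interfaces. An explicit unitary map,
adapted from Davies' twisting trick, turns this sum into a small perturbation of
one fixed operator. A Neumann series then yields both the resolvent bound needed
for existence and the eigenvalue count. No exponential dichotomies are pasted
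and no Evans function is factorized.
\end{abstract}

\section{Introduction}

Fix integers $k,m\geq1$, a period $T>0$ and a field $\F\in\{\R,\C\}$. We are
concerned with stationary solutions of
\begin{align}\label{sys}
\partial_t u=Au+\Non(u,x),\qquad A=\sum_{i=1}^k\alpha_i(x)\partial_x^i,\qquad
u(x,t)\in\F^m,\ x\in\R.
\end{align}
The matrices $\alpha_i$ are continuous and $T$-periodic, and $\alpha_k$ is
everywhere invertible. The nonlinearity is $T$-periodic in $x$, and $\Non$,
$\partial_u\Non$ and $\partial_u^2\Non$ are continuous. The linearization about a
profile $w$ is $\El(w)=A+\partial_u\Non(w,\cdot)$, and $w$ is called
\emph{nondegenerate} if $\El(w)\colon H^k(\R)\to L^2(\R)$ is invertible.

Bengel and de Rijk~\cite{BdR} built multifronts and periodic pulses
of~\eqref{sys} out of nondegenerate fronts and pulses, and determined their
spectra. Their theory has been applied to the Klausmeier, Gross--Pitaevskii and
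Lugiato--Lefever equations~\cite{BdR,BdR2}. The purpose of this paper is to prove
its main theorems in a simpler way. Numbered references to~\cite{BdR} are to the
arXiv version.

\subsection{Earlier approaches}

For constant coefficients, the spectra of multipulses and of long periodic waves
are classically studied by spatial dynamics~\cite{AGJ,Gar97,San98,SSabs,SSglue}.
The proof in~\cite{BdR}, which is the only one we know in the generality
of~\eqref{sys}, belongs to this tradition. It converts invertibility into
exponential dichotomies, which are then perturbed, pasted and periodically
extended with uniform constants. To count the eigenvalues of an $M$-front, it
constructs analytic dichotomy projections and factorizes the Evans function by an
induction over block determinants, whose size doubles with each interface. A
separate Evans-function comparison handles periodic pulses. Recent work on
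lattices~\cite{RHB} also uses dichotomies and factorization.

Distant perturbations have been studied by operator methods as well. For a
periodic background, see the resolvent formulas and spectral results of Borisov
and Golovina~\cite{BG,Gol}. For the gluing of nondegenerate solutions of elliptic
equations, see Angenent~\cite{Ang}. The idea we use is the \emph{twisting trick}
of Davies~\cite{Dav}. He compared the direct sum of a double-well Schr\"odinger
operator and the free operator with the direct sum of the two single-well
operators, by means of a slowly varying rotation. Similar unitary maps occur in
cut-and-paste arguments in index theory~\cite{Bun}. Our contribution is to adapt
this device to chains of fronts with different periodic end states and, in a
folded form, to Bloch operators, and to show that it replaces the linear analysis
just described.

\subsection{Main results}

The two theorems to be proved are~\cite[Theorems~1.2 and~1.3]{BdR}.

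\begin{Theorem}[Informal existence result]\label{t:inf1}
Let $Z_1,\ldots,Z_M$ be nondegenerate stationary fronts, where $Z_j$ leads from a
$T$-periodic state $v_{j-1}$ to a $T$-periodic state $v_j$. Let $Z_0$ be a
nondegenerate stationary pulse on a $T$-periodic background $v$. For large
$n\in\N$, system~\eqref{sys} has
\begin{itemize}
\item[1.] a stationary solution $u_n$ that follows
$Z_1(\cdot-nT),\ldots,Z_M(\cdot-MnT)$ in turn;
\item[2.] an $nT$-periodic stationary solution $\tilde u_n$ that follows $Z_0$ on
$[-\frac n2T,\frac n2T]$.
\end{itemize}
In both cases the error tends to zero uniformly as $n\to\infty$.
\end{Theorem}

\begin{Theorem}[Informal spectral result]\label{t:inf2}
Suppose that a compact set $\K\subset\C$ meets the spectra of the operators
$\El(Z_j)$ only in isolated eigenvalues of finite algebraic multiplicity, none of
which lies on $\partial\K$. Within $\K$, the following holds as $n\to\infty$.
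\begin{itemize}
\item[1.] The spectrum of $\El(u_n)$ converges to the union of the spectra of
$\El(Z_1),\ldots,\El(Z_M)$.
\item[2.] The spectrum of the linearization $\El_\per(\tilde u_n)$ on
$L^2_\per(0,nT)$ converges to that of $\El(Z_0)$.
\end{itemize}
The convergence is in Hausdorff distance and preserves the total algebraic
multiplicity.
\end{Theorem}

The precise versions are Theorems~\ref{t:exist},~\ref{t:multi} and~\ref{t:per}.
They contain~\cite[Theorems~3.1, 4.1, 6.2 and~7.2]{BdR} and the resolvent
bounds~\cite[Lemmas~3.3 and~4.2]{BdR}. Corollary~\ref{c:compact} and
Remark~\ref{r:boundary} deal with eigenvalues on $\partial\K$.

Everything is derived from the relations
\begin{align}\label{idea}
\begin{split}
\El(u_n)\oplus\El(v_1)\oplus\dots\oplus\El(v_{M-1})
&\simeq\El(Z_1)\oplus\dots\oplus\El(Z_M)+o(1),\\
\El_\per(\tilde u_n)\oplus\El(v)&\simeq\El(Z_0)+o(1),
\end{split}
\end{align}
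where $\simeq$ is unitary equivalence and $o(1)$ refers to the operator norm from
$H^k$ to $L^2$. For $M=2$, picture two lines, one carrying $u_n$ and the other
$v_1$. Between the two interfaces they carry almost the same profile. If we cut
both lines there and reconnect them crosswise, then each new line carries a
single front. Similarly, a circle carrying $\tilde u_n$ and a line carrying $v$
reconnect to one line carrying $Z_0$. When the exchange is spread over a distance
of order $n$, it costs only commutators of order $1/n$.

The main terms on the right of~\eqref{idea} do not depend on $n$, so elementary
perturbation theory applies. The extra summands on the left do not affect the
eigenvalue count, because a periodic operator on the line has no nonzero spectral
projection of finite rank. The contraction argument for existence and the choice
of exponential weights are as in~\cite{BdR}.

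\paragraph*{Outline of paper.} Notation and hypotheses are fixed
in~\S\ref{s:setup}. The core of the paper is~\S\ref{s:twist}, where~\eqref{idea}
is proved. The existence and spectral theorems are deduced in~\S\ref{s:exist}
and~\S\ref{s:spec}. Since~\cite{BdR} phrases some statements in terms of Evans
functions, Appendix~\ref{s:evans} proves the classical fact that their roots
count eigenvalues. Theorems~\ref{t:inf1} and~\ref{t:inf2} do not depend on the
appendix.

\section{Notation and set-up}\label{s:setup}

We write $H^s=H^s(\R)$ and $L^2=H^0$, the number of components being clear from
the context. Spectra always refer to spaces of complex-valued functions.
Throughout, $\ell=nT$ with $n\in\N$ large. The letter $C$ denotes constants that
are independent of $n$ and of the Bloch parameter $\gamma$ introduced below.

\subsection{Differential operators}

A \emph{differential operator} is an expression $P=\sum_{i=0}^kp_i\partial_x^i$
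with bounded continuous square matrices $p_i$ and with $p_k^{-1}$ bounded. It is
closed in $L^2$ with domain $H^k$. We set $|P|_I=\max_i\sup_{x\in I}|p_i(x)|$ and
denote by $P^{[y]}$ the operator with coefficients $p_i(\cdot-y)$. The resolvent
set is $\rho(P)$. The essential spectrum $\sigma_{\mathrm{ess}}(P)$ consists of
those $\lambda$ for which $P-\lambda$ fails to be Fredholm of index zero.

For a closed operator $P$ and an open disk $D$ with $\partial D\subset\rho(P)$,
let $\mult(P,D)$ be the rank of the Riesz projection
$\frac1{2\pi\iu}\oint_{\partial D}(\lambda-P)^{-1}\de\lambda$. This rank is finite
exactly when the spectrum in $D$ consists of finitely many eigenvalues of finite
algebraic multiplicity, and it is then the sum of these
multiplicities~\cite[\S III.6]{Kato}.

\subsection{Periodic differential operators}

Let $P$ have $\ell$-periodic coefficients and let $\gamma$ lie on the unit circle
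$S^1$. We denote by $H^s_\gamma$ the space of all $g\in H^s_{\mathrm{loc}}(\R)$
with $g(\cdot+\ell)=\gamma g$, normed by $\|g\|_{H^s(0,\ell)}$. Let $P_\gamma$ be
the realization of $P$ in $H^0_\gamma$ with domain $H^k_\gamma$. The choice
$\gamma=1$ gives the co-periodic operator. For $\gamma=\eu^{\iu\xi\ell}$, the
operator $P_\gamma$ is unitarily equivalent to the Bloch operator
$\eu^{-\iu\xi x}P\eu^{\iu\xi x}$ on $L^2_\per(0,\ell)$. Two standard facts relate
$P_\gamma$ to operators on the line.
\begin{itemize}
\item[(F1)] If $(P_\gamma-\lambda)^{-1}\colon H^0_\gamma\to H^k_\gamma$ exists
and has norm at most $C$ for all $\gamma\in S^1$, then so does
$(P-\lambda)^{-1}\colon L^2\to H^k$. Indeed, the Floquet transform
$u\mapsto\sum_{j\in\Z}\gamma^{-j}u(\cdot+j\ell)$ maps $H^s$ unitarily onto the
direct integral of the spaces $H^s_\gamma$ and turns $P$ into the family
$P_\gamma$, see~\cite[\S2.2]{Kuc}.
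\item[(F2)] An eigenvalue of $P_\gamma$ lies in $\sigma_{\mathrm{ess}}(Q)$
whenever the coefficients of $Q-P$ tend to zero at $+\infty$ or at $-\infty$.
Indeed, if $g$ is an eigenfunction and $0\neq\psi\in C_c^\infty(1,2)$, then
$r^{-1/2}\psi(\pm x/r)g(x)$ is a singular Weyl sequence for $Q$ as $r\to\infty$.
\end{itemize}

\subsection{Formal multifronts and periodic pulses}

We work under one of the following hypotheses, in which all functions take values
in $\F^m$.
\begin{itemize}
\item[\textbf{(H1)}] We are given $v_0,\ldots,v_M\in H^k_\per(0,T)$ and
$Z_1,\ldots,Z_M\in H^k_{\mathrm{loc}}(\R)$ such that
$Z_j-v_{j-1}\in H^k(\R_-)$ and $Z_j-v_j\in H^k(\R_+)$.
\item[\textbf{(H2)}] We are given $Z_0=v+z$ with $v\in H^k_\per(0,T)$ and
$z\in H^k$.
\end{itemize}
The cut-off functions below are smooth, take values in $[0,1]$, and are bounded
in $W^{k,\infty}$ uniformly in $n$.

Under (H1), divide $\R$ into the cells $I_j=[(j-\frac12)\ell,(j+\frac12)\ell]$,
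$j=1,\ldots,M$, with $I_1$ extended to $-\infty$ and $I_M$ extended to $+\infty$.
Take a partition of unity $\chi_{1,n},\ldots,\chi_{M,n}$ such that $\chi_{j,n}$
vanishes at distance at least $1$ from $I_j$, and put
\begin{align*}
w_n&=\sum_{j=1}^M\chi_{j,n}Z_j(\cdot-j\ell),\\
\delta_n&=\sum_{j=1}^M\left(\|Z_j-v_{j-1}\|_{H^k(-\infty,1-\ell/2)}
+\|Z_j-v_j\|_{H^k(\ell/2-1,\infty)}\right).
\end{align*}
Under (H2), let $I_0=[-\ell/2,\ell/2]$. Take a cut-off $\chi_n$ on $I_0$ that
equals $1$ for $|x|\leq\ell/6$ and $0$ for $|x|\geq\ell/3$. Let $\tilde w_n$ be
the $\ell$-periodic function that equals $v+\chi_nz$ on $I_0$, and put
$\tilde\delta_n=\|z\|_{H^k(\{|x|>\ell/6\})}$.

Both $\delta_n$ and $\tilde\delta_n$ tend to zero, and we have
\begin{align}\label{cells}
\|w_n-Z_j(\cdot-j\ell)\|_{H^k(I_j)}\leq C\delta_n\quad(1\leq j\leq M),\qquad
\|\tilde w_n-Z_0\|_{H^k(I_0)}\leq C\tilde\delta_n.
\end{align}
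For the first bound, note that the cut-offs overlap only within distance $1$ of
the points $(j+\frac12)\ell$, where the two adjacent fronts are both
$\delta_n$-close to $v_j$ in $H^k$. For the second, note that
$\tilde w_n-Z_0=(\chi_n-1)z$ on $I_0$. We also recall that the embedding
$H^1(I)\hookrightarrow L^\infty(I)$ is uniform over intervals of length at
least~$1$.

\subsection{Exponentially weighted linearizations}\label{s:weights}

Assume (H1) and let $u_n=w_n+a_n$ for any sequence with $\|a_n\|_{H^k}\to0$. Fix
$\eta_1,\ldots,\eta_{M-1}\in\R$ and set $\eta_0=\eta_M=0$. Take smooth real
functions $\omega_1,\ldots,\omega_M$ with $\omega_j'=\eta_{j-1}$ on
$(-\infty,-1]$ and $\omega_j'=\eta_j$ on $[1,\infty)$. Let $\theta_n$ be a smooth
real function with $\theta_n'=\omega_j'(\cdot-j\ell)$ on $I_j$ for
$j=1,\ldots,M$. We define the differential operators
\begin{align*}
L_j=\eu^{-\omega_j}\El(Z_j)\eu^{\omega_j},\qquad
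B_j=\eu^{-\eta_jx}\El(v_j)\eu^{\eta_jx},\qquad
G_n=\eu^{-\theta_n}\El(u_n)\eu^{\theta_n}.
\end{align*}
The \emph{unweighted} case is the one in which all $\omega_j$ vanish. Since
$\theta_n'$ has compact support, multiplication by $\eu^{\theta_n}$ is an
automorphism of $L^2$ and of $H^k$ for each fixed $n$. Hence $G_n$ and $\El(u_n)$
have the same spectrum and the same algebraic multiplicities.

Conjugation with $\eu^\omega$ replaces $\partial_x$ by $\partial_x+\omega'$. So
the $B_j$ are $T$-periodic, and each difference in the next display is, on the
set indicated, a difference of two values of $\partial_u\Non$. By (H1)
and~\eqref{cells}, we obtain for $j=1,\ldots,M$ that
\begin{align}\label{coefA}
|L_j-B_{j-1}|_{(-\infty,-\ell/3]}+|L_j-B_j|_{[\ell/3,\infty)}
+\big|G_n-L_j^{[j\ell]}\big|_{I_j}\to0\qquad(n\to\infty).
\end{align}

Under (H2), let $\tilde u_n=\tilde w_n+\tilde a_n$ for any sequence with
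$\|\tilde a_n\|_{H^k_\per(0,\ell)}\to0$, and put $L_0=\El(Z_0)$, $B=\El(v)$ and
$\tilde G_n=\El(\tilde u_n)$. In the same way,
\begin{align}\label{coefB}
|L_0-B|_{\{|x|\geq\ell/3\}}+|\tilde G_n-L_0|_{I_0}\to0\qquad(n\to\infty).
\end{align}

\section{Decoupling of the linearization}\label{s:twist}

In this section we prove~\eqref{idea}. With the notation of~\S\ref{s:weights},
there are two cases:
\begin{itemize}
\item[(a)] under (H1), let $G=G_n$, $\bB=B_1\oplus\dots\oplus B_{M-1}$,
$\bL=L_1\oplus\dots\oplus L_M$ and $X^s=H^s$;
\item[(b)] under (H2), let $G=(\tilde G_n)_\gamma$, $\bB=B$, $\bL=L_0$ and
$X^s=H^s_\gamma$, where $\gamma\in S^1$.
\end{itemize}
Thus $G$ acts in $X^0$ with domain $X^k$, whereas $\bB$ and $\bL$ act on the line
and do not depend on $n$ or $\gamma$. In case (b), all limits and all lower
bounds on $n$ are uniform in $\gamma$.

\begin{Proposition}\label{p:twist}
In both cases there is a unitary map $U\colon X^0\oplus L^2\to L^2$ that takes
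$X^k\oplus H^k$ onto $H^k$ and satisfies
\begin{align*}
\|U^{-1}\|_{H^k\to X^k\oplus H^k}\leq C,\qquad
\lim_{n\to\infty}\left\|U(G\oplus\bB)U^{-1}-\bL\right\|_{H^k\to L^2}=0.
\end{align*}
\end{Proposition}

We build $U$ from a gradual exchange of two components. Fix a smooth real
function $\tau$ with $\tau(y)=0$ for $y\leq\frac13$ and $\tau(y)=\pi$ for
$y\geq\frac23$. On $\C^m\oplus\C^m$ define
\begin{align*}
S(y)=\frac12\begin{pmatrix}I&I\\I&I\end{pmatrix}
+\frac{\eu^{\iu\tau(y)}}2\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{align*}
This matrix is unitary. It is the identity for $y\leq\frac13$, it swaps the two
components for $y\geq\frac23$, and it always commutes with $\diag(b,b)$ for every
$b\in\C^{m\times m}$. The only estimate we need is the following.

\begin{Lemma}\label{l:leibniz}
Let $W$ be a smooth function on $\R$ with values in the unitary matrices, such
that $W'$ has compact support. Put $W_\ell=W(\cdot/\ell)$. Uniformly in
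$\ell\geq1$ and in the interval $I$, multiplication by $W_\ell^{\pm1}$ is bounded
on $H^k(I)$, and
\begin{align*}
\|QW_\ell-W_\ell P\|_{H^k(I)\to L^2(I)}\leq
C\Big(\max_i\sup_I\big|q_i-W_\ell p_iW_\ell^{-1}\big|+\ell^{-1}|Q|_I\Big)
\end{align*}
for all differential operators $P=\sum p_i\partial_x^i$ and
$Q=\sum q_i\partial_x^i$ of the same size as $W$.
\end{Lemma}
\begin{proof}
Both claims follow from the Leibniz rule. For the second, it gives
\[
QW_\ell-W_\ell P=\sum_{i=0}^k(q_iW_\ell-W_\ell p_i)\partial_x^i
+\sum_{1\leq s\leq i\leq k}\binom is\ell^{-s}q_iW^{(s)}(\cdot/\ell)\,
\partial_x^{i-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:twist}]
We say that $P\approx Q$ on $I$ if $|P-Q|_I\to0$ as $n\to\infty$.

\paragraph*{Multifronts.} For $j=1,\ldots,M-1$, let $S_j(y)$ act on $(\C^m)^M$ as
$S(y-j)$ in the components $j$ and $j+1$, and as the identity in the others. Set
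$W=S_{M-1}\cdots S_1$ and
\begin{align*}
P_j=\diag(B_1,\ldots,B_{j-1},G_n,B_j,\ldots,B_{M-1}),\qquad
Q=\diag\big(L_1^{[\ell]},\ldots,L_M^{[M\ell]}\big),
\end{align*}
where $j=1,\ldots,M$. In particular, $P_1=G\oplus\bB$. Let $\Pi_j$ be the
permutation matrix that moves the first component to position $j$ and keeps the
order of the others. It conjugates $P_1$ into $P_j$.

On $I_j$, estimate~\eqref{coefA} and the periodicity of the $B_i$ give
$L_i^{[i\ell]}\approx B_i$ for $i<j$, $L_j^{[j\ell]}\approx G_n$, and
$L_i^{[i\ell]}\approx B_{i-1}$ for $i>j$. That is, $Q\approx P_j$ on $I_j$. The
matrix $W_\ell$ varies only on the intervals
$J_j=[(j+\frac13)\ell,(j+\frac23)\ell]$, $j=1,\ldots,M-1$, and on the rest of
$I_j$ it equals $\Pi_j$. On $J_j$ we have $W_\ell=S_j(\cdot/\ell)\Pi_j$.
There~\eqref{coefA} gives $G_n\approx B_j$, and therefore
\begin{align*}
Q\approx P_j\approx\diag(B_1,\ldots,B_{j-1},B_j,B_j,B_{j+1},\ldots,B_{M-1})
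\qquad\text{on }J_j.
\end{align*}
The coefficients of the last operator commute with $S_j(\cdot/\ell)$.

Hence, on all of $\R$, conjugation with $W_\ell$ takes the coefficients of $P_1$
to those of $Q$, up to an error that tends to zero uniformly.
Lemma~\ref{l:leibniz} yields $\|QW_\ell-W_\ell P_1\|_{H^k\to L^2}\to0$. The map
$V(f_j)_j=(f_j(\cdot+j\ell))_j$ is unitary on $L^2$ and on $H^k$, and
$VQV^{-1}=\bL$. Thus $U=VW_\ell$ has the required properties.

\paragraph*{Periodic pulses.} For $g\in H^0_\gamma$ and $h\in L^2$, define
$f=U(g,h)$ by
\begin{align*}
\begin{pmatrix}f(x)\\\gamma f(x-\ell)\end{pmatrix}
&=S(x/\ell)\begin{pmatrix}g(x)\\h(x)\end{pmatrix}&&\text{for }0<x<\ell,\\
f(x)&=h(x)&&\text{for }x>\ell,\\
\gamma f(x-\ell)&=h(x)&&\text{for }x<0.
\end{align*}
These formulas prescribe $f$ on the disjoint intervals $(-\ell,\ell)$,
$(\ell,\infty)$ and $(-\infty,-\ell)$, each in a unitary way, so $U$ is unitary.
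The values of $S$ outside $(\frac13,\frac23)$ and the relation
$g(\cdot+\ell)=\gamma g$ show that
\begin{align*}
f=g\ \text{ on }(-\tfrac\ell3,\tfrac\ell3),\qquad
f=h\ \text{ on }(\tfrac{2\ell}3,\infty),\qquad
\gamma f(\cdot-\ell)=h\ \text{ on }(-\infty,\tfrac\ell3).
\end{align*}
So $H^k$-regularity of $f$ across $0$, $\ell$ and $-\ell$ is equivalent to that
of $g$ across $0$, of $h$ across $\ell$ and of $h$ across $0$, respectively.
Together with the first claim of Lemma~\ref{l:leibniz} on $(0,\ell)$, this shows
that $U\colon H^k_\gamma\oplus H^k\to H^k$ is bijective with uniformly bounded
inverse.

It remains to estimate $e=L_0U(g,h)-U(\tilde G_ng,Bh)$ for
$(g,h)\in H^k_\gamma\oplus H^k$. We have $e=(L_0-B)h$ on $(\ell,\infty)$ and
$\gamma e(\cdot-\ell)=(L_0^{[\ell]}-B)h$ on $(-\infty,0)$. The coefficients of
both operators tend to zero there, by~\eqref{coefB}. On $(0,\ell)$ we have
\begin{align*}
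\begin{pmatrix}e\\\gamma e(\cdot-\ell)\end{pmatrix}
=(QS_\ell-S_\ell P)\begin{pmatrix}g\\h\end{pmatrix},\qquad
P=\diag(\tilde G_n,B),\quad Q=\diag\big(L_0,L_0^{[\ell]}\big).
\end{align*}
Since $\tilde G_n$ and $B$ are $\ell$-periodic,~\eqref{coefB} gives
\begin{itemize}
\item $Q\approx\diag(\tilde G_n,B)$ on $[0,\frac\ell3]$, where $S_\ell$ is the
identity;
\item $Q\approx P\approx\diag(B,B)$ on $[\frac\ell3,\frac{2\ell}3]$, and $S_\ell$
commutes with the coefficients of $\diag(B,B)$;
\item $Q\approx\diag(B,\tilde G_n)$ on $[\frac{2\ell}3,\ell]$, where $S_\ell$ is
the swap.
\end{itemize}
Lemma~\ref{l:leibniz} now yields
$\|e\|_{L^2}\leq o(1)\|(g,h)\|_{H^k_\gamma\oplus H^k}$, where the factor $o(1)$
does not depend on $\gamma$.
\end{proof}

Proposition~\ref{p:twist} transfers spectral information from $\bL$ to $G$.

\begin{Corollary}\label{c:transfer}
In both cases the following assertions hold.
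\begin{itemize}
\item[1.] Let $\K\subset\rho(\bL)$ be compact. For large $n$ we have
$\K\subset\rho(G)$ and $\|(G-\lambda)^{-1}\|_{X^0\to X^k}\leq C$ for all
$\lambda\in\K$.
\item[2.] Let $D$ be an open disk with $\partial D\subset\rho(\bL)$ and
$\mult(\bL,D)<\infty$. For large $n$ we have $\mult(G,D)=\mult(\bL,D)$.
\end{itemize}
\end{Corollary}
\begin{proof}
Put $\bL_n=U(G\oplus\bB)U^{-1}$. The resolvent
$R(\lambda)=(\bL-\lambda)^{-1}\colon L^2\to H^k$ is bounded on $\K$. By
Proposition~\ref{p:twist} and a Neumann series,
\begin{align*}
(\bL_n-\lambda)^{-1}=R(\lambda)\big(I+(\bL_n-\bL)R(\lambda)\big)^{-1}
\end{align*}
exists for large $n$ and converges to $R(\lambda)$ in the norm of operators
$L^2\to H^k$, uniformly on $\K$. A direct sum is invertible only if its summands
are, so the bound on $U^{-1}$ gives the first assertion.

Now take $\K=\partial D$. The Riesz projections of $\bL_n$ converge in norm to
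that of $\bL$. Projections at distance less than $1$ have equal rank, because
each is injective on the range of the other. Hence, for large $n$,
\begin{align*}
\mult(G,D)+\mult(\bB,D)=\mult(\bL,D)<\infty.
\end{align*}
The range of the Riesz projection of $\bB$ is therefore finite-dimensional. It is
also invariant under translation by $T$. If it were nonzero, this unitary
translation would have an eigenfunction $\phi\in L^2$. Then $|\phi|$ would be
$T$-periodic, which is impossible. Thus $\mult(\bB,D)=0$.
\end{proof}

\section{Existence of multifront and periodic pulse solutions}\label{s:exist}

Stationary solutions of~\eqref{sys} are the zeros of
$\mathcal F(u)=Au+\Non(u,\cdot)$. In view of~\eqref{cells}, the next result
implies Theorem~\ref{t:inf1}.

\begin{Theorem}\label{t:exist}
The following assertions hold.
\begin{itemize}
\item[1.] Assume {\upshape(H1)}, and let $Z_1,\ldots,Z_M$ be nondegenerate
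stationary solutions. For large $n$ there is a stationary solution $u_n=w_n+a_n$
with $\|a_n\|_{H^k}\leq C\delta_n$.
\item[2.] Assume {\upshape(H2)}, and let $Z_0$ be a nondegenerate stationary
solution. For large $n$ there is an $\ell$-periodic stationary solution
$\tilde u_n=\tilde w_n+\tilde a_n$ with
$\|\tilde a_n\|_{H^k_\per(0,\ell)}\leq C\tilde\delta_n$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $(w,\delta,X^s)$ stand for $(w_n,\delta_n,H^s)$ or for
$(\tilde w_n,\tilde\delta_n,H^s_\per(0,\ell))$. We apply
Corollary~\ref{c:transfer} with $\K=\{0\}$, without weights, with $\gamma=1$, and
with the corrections $a_n$ and $\tilde a_n$ of~\S\ref{s:weights} set to zero. It
gives $\|\El(w)^{-1}\|_{X^0\to X^k}\leq C$. If $\F=\R$, this inverse preserves
real functions, so we may work with $\F^m$-valued functions from now on.

On each cell $I_j$ we have $\mathcal F(Z_j(\cdot-j\ell))=0$. So~\eqref{cells} and
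the mean value theorem yield $\|\mathcal F(w)\|_{X^0}\leq C\delta$. Consider the
map $\Phi(a)=a-\El(w)^{-1}\mathcal F(w+a)$ on $X^k$. It satisfies
$\|\Phi(0)\|_{X^k}\leq C\delta$ and
\begin{align*}
\Phi(a)-\Phi(b)=-\El(w)^{-1}\big(\Non(w+a,\cdot)-\Non(w+b,\cdot)
-\partial_u\Non(w,\cdot)(a-b)\big).
\end{align*}
The norm $\|w\|_{L^\infty}$ and the embedding $X^k\hookrightarrow L^\infty$ are
bounded uniformly in $n$. By Taylor's theorem, $\Phi$ thus has Lipschitz constant
at most $Cr$ on the ball $\{\|a\|_{X^k}\leq r\}$ for $r\leq1$. Fix $r$ with
$Cr\leq\frac12$. For large $n$ we have $\|\Phi(0)\|_{X^k}\leq r/2$, so $\Phi$ is
a contraction of this ball into itself. Its fixed point $a$ solves
$\mathcal F(w+a)=0$ and obeys $\|a\|_{X^k}\leq2\|\Phi(0)\|_{X^k}\leq C\delta$.
\end{proof}

\section{Spectral analysis of multifront and periodic pulse solutions}
\label{s:spec}

In this section $u_n$ and $\tilde u_n$ are arbitrary sequences as
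in~\S\ref{s:weights}, and nondegeneracy is not assumed. We call a periodic linear
differential equation \emph{hyperbolic} if it has no Floquet multiplier on $S^1$.
Its \emph{Morse index} is then the number of multipliers inside $S^1$, counted
with multiplicity. Evans functions are defined in Appendix~\ref{s:evans}. They
enter only the third assertion of each theorem. We write $D_\varrho(\lambda_0)$
for the open disk with center $\lambda_0$ and radius $\varrho$.

\begin{Theorem}\label{t:multi}
Assume {\upshape(H1)} and choose any weights as in~\S\ref{s:weights}.
\begin{itemize}
\item[1.] Every compact set $\K\subset\bigcap_{j=1}^M\rho(L_j)$ lies in
$\rho(\El(u_n))$ for large $n$. In the unweighted case we also have
$\|(\El(u_n)-\lambda)^{-1}\|_{L^2\to H^k}\leq C$ on $\K$.
\item[2.] Let $D$ be an open disk with $\partial D\subset\rho(L_j)$ and
$\mult(L_j,D)<\infty$ for $j=1,\ldots,M$. For large $n$ we have
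$\mult(\El(u_n),D)=\sum_{j=1}^M\mult(L_j,D)$.
\item[3.] Suppose that the equations $(B_j-\lambda_0)u=0$, $j=0,\ldots,M$, are
hyperbolic with a common Morse index. Let $\E_j$ be an Evans function of $L_j$,
and let $\E_1\cdots\E_M$ vanish to order $m_0\in\N_0$ at $\lambda_0$. Then, for
every sufficiently small $\varrho>0$, there is $N_\varrho$ such that for
$n\geq N_\varrho$ the spectrum of $\El(u_n)$ in $D_\varrho(\lambda_0)$ consists
of $m_0$ eigenvalues, and its Evans function has $m_0$ roots there. Both counts
include multiplicities.
\end{itemize}
\end{Theorem}
\begin{proof}
Since $G_n$ is similar to $\El(u_n)$, the first two assertions are case (a) of
Corollary~\ref{c:transfer}. For the third, take $D=D_\varrho(\lambda_0)$ so small
that the hypothesis on the $B_j$ persists near $\overline D$ and that
$\E_1\cdots\E_M$ has no root in $\overline D\setminus\{\lambda_0\}$. By
Lemma~\ref{l:evans}, the second assertion applies and gives
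$\mult(\El(u_n),D)=m_0$. The operator $\El(u_n)$ is asymptotic to $B_0$ at
$-\infty$ and to $B_M$ at $+\infty$, so Lemma~\ref{l:evans} applies to it as
well. Its Evans function therefore has no roots on $\partial D$ and $m_0$ roots
in $D$.
\end{proof}

\begin{Remark}
The third assertion covers~\cite[Theorem~6.2]{BdR}, the result outside the
absolute spectrum. There, $\lambda_0$ avoids the essential spectrum of an
operator asymptotic to $B_0$ and $B_M$, so the two outer equations are hyperbolic
by (F2). The weights are chosen so that all $M+1$ equations have equally many
Floquet exponents on each side of the imaginary axis. This gives our hypothesis.
\end{Remark}

\begin{Theorem}\label{t:per}
Assume {\upshape(H2)}. The following assertions hold for all $\gamma\in S^1$,
with lower bounds on $n$ that do not depend on $\gamma$.
\begin{itemize}
\item[1.] Let $\K\subset\rho(\El(Z_0))$ be compact. For large $n$ and all
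$\lambda\in\K$, the inverses
$(\El(\tilde u_n)_\gamma-\lambda)^{-1}\colon H^0_\gamma\to H^k_\gamma$ and
$(\El(\tilde u_n)-\lambda)^{-1}\colon L^2\to H^k$ exist and have norm at most
$C$.
\item[2.] Let $D$ be an open disk with $\partial D\subset\rho(\El(Z_0))$ and
$m_0=\mult(\El(Z_0),D)<\infty$. For large $n$ we have
$\mult(\El(\tilde u_n)_\gamma,D)=m_0$. If $m_0>0$, then $\El(\tilde u_n)$ has
$L^2(\R)$-spectrum in $D$.
\item[3.] Let $\lambda_0\notin\sigma_{\mathrm{ess}}(\El(v))$ be a root of order
$m_0\in\N$ of an Evans function of $\El(Z_0)$. For every sufficiently small
$\varrho>0$, the second assertion applies to $D=D_\varrho(\lambda_0)$ with this
$m_0$. For large $n$, the Evans function of $\El(\tilde u_n)_\gamma$ has $m_0$
roots in $D$, counted with multiplicity.
\end{itemize}
\end{Theorem}
\begin{proof}
The first two assertions are case (b) of Corollary~\ref{c:transfer}, combined
with (F1) and (F2). In the third, $(B-\lambda_0)u=0$ is hyperbolic by (F2). It
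then suffices to apply Lemma~\ref{l:evans} to $\El(Z_0)$ and to
$\El(\tilde u_n)_\gamma$, as in the previous proof.
\end{proof}

Finally, we pass from disks to compact sets, which proves Theorem~\ref{t:inf2}.

\begin{Corollary}\label{c:compact}
Let $G$ and $\bL$ be as in~\S\ref{s:twist}. Suppose that a compact set $\K$ meets
$\sigma(\bL)$ only in isolated eigenvalues $\lambda_i$ of finite algebraic
multiplicities $m_i$. For every sufficiently small $\varrho>0$ and all large $n$,
\begin{align*}
\sigma(G)\cap\K\subset\bigcup_iD_\varrho(\lambda_i),\qquad
\mult(G,D_\varrho(\lambda_i))=m_i.
\end{align*}
If no $\lambda_i$ lies on $\partial\K$, then $\sigma(G)\cap\K$ converges to
$\sigma(\bL)\cap\K$ in Hausdorff distance, and its total algebraic multiplicity
is $\sum_im_i$ for large $n$.
\end{Corollary}
\begin{proof}
By compactness there are finitely many $\lambda_i$. Take $\varrho$ so small that
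the closed disks are disjoint and meet $\sigma(\bL)$ only in their centers. Apply
the first assertion of Corollary~\ref{c:transfer} to
$\K\setminus\bigcup_iD_\varrho(\lambda_i)$ and the second to each disk. If no
$\lambda_i$ lies on $\partial\K$, then the disks are contained in $\K$ for all
small $\varrho$, and the last claim follows.
\end{proof}

\begin{Remark}\label{r:boundary}
The informal statement~\cite[Theorem~1.3]{BdR} does not mention $\partial\K$, but
an eigenvalue on the boundary may leave $\K$ and has to be counted as above. For
example, let $m=1$, $\F=\R$, $A=\partial_x^2$ and $M=2$. Let $Z_1=Z_2$ be a pulse
and let $\K$ consist of one isolated eigenvalue of $\El(Z_1)$. All eigenvalues of
the Sturm--Liouville operator $\El(u_n)$ are simple, so the multiplicity in $\K$
cannot be $2$. The precise theorems of~\cite{BdR} are stated for disks and are
not affected.
\end{Remark}

\begin{Remark}
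The commutators in Lemma~\ref{l:leibniz} are of order $1/n$. Our argument
therefore does not give the exponential rates for eigenvalues that spatial
dynamics can provide, cf.~\cite{San98,SSabs}. The spectral theorems of~\cite{BdR}
assert no rate.
\end{Remark}

\appendix

\section{Evans functions}\label{s:evans}

This appendix concerns one fixed operator. Its result is classical in the usual
settings~\cite{AGJ,Gar93}. We include a proof that covers periodic tails without
a decay rate. Write $Ju=(u,\partial_xu,\ldots,\partial_x^{k-1}u)$.

\paragraph*{Operators on the line.} Let the coefficients of $P-B_\pm$ tend to
zero at $\pm\infty$, where $B_\pm$ are periodic. Suppose that, for $\lambda$ in a
disk, both equations $(B_\pm-\lambda)u=0$ are hyperbolic with Morse index $l$. By
Floquet's theorem, their first-order systems have exponential dichotomies of rank
$l$. A dichotomy on a half-line persists, with the same rank, under a continuous
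perturbation that tends to zero at infinity~\cite[Lemma~3.4]{Pal}. By variation
of constants and Young's inequality, the maps
$P-\lambda\colon H^k(\R_\pm)\to L^2(\R_\pm)$ are therefore onto. Their kernels
have dimension $l$ on $\R_+$ and $km-l$ on $\R_-$.

An \emph{Evans function} $\E(\lambda)$ is the determinant of the $km$ vectors
$Ju(0)$, where $u$ runs through bases of these two kernels that are analytic in
$\lambda$. Such bases are constructed locally in the proof below, and they exist
on the whole disk because holomorphic vector bundles over a disk are trivial.
Changing the bases or the matching point multiplies $\E$ by an analytic function
without zeros. For weighted operators,~\cite{BdR} uses
$((\partial_x+\omega')^iu)_{i<k}$ in place of $Ju$. The two vectors differ by a
unipotent triangular matrix, so the determinant is the same.

\paragraph*{Bloch operators.} Let $P$ be $\ell$-periodic, and let
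$\mathcal T(x,y;\lambda)$ map $Ju(y)$ to $Ju(x)$ for solutions of
$(P-\lambda)u=0$. The \emph{Evans function} of $P_\gamma$ is
\begin{align*}
\E(\lambda)&=\det\big(\mathcal T(0,-\tfrac\ell2;\lambda)
-\gamma\mathcal T(0,\tfrac\ell2;\lambda)\big)
=\det\mathcal T(0,\tfrac\ell2;\lambda)\,
\det\big(\mathcal T(\tfrac\ell2,-\tfrac\ell2;\lambda)-\gamma\big).
\end{align*}

\begin{Lemma}\label{l:evans}
In both settings, a point $\lambda_0$ in the domain of $\E$ belongs to the
resolvent set if and only if $\E(\lambda_0)\neq0$. A root of finite order is an
isolated eigenvalue, and its algebraic multiplicity equals that order.
\end{Lemma}
\begin{proof}
Let $L$ denote the operator $P$ or $P_\gamma$. In the two settings we put,
respectively,
\begin{align*}
\hat H&=H^k(\R_-)\oplus H^k(\R_+),&\beta u&=Ju(0+)-Ju(0-),\\
\hat H&=H^k(-\tfrac\ell2,\tfrac\ell2),&
\beta u&=Ju(\tfrac\ell2)-\gamma Ju(-\tfrac\ell2).
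\end{align*}
The map $\beta\colon\hat H\to\C^{km}$ is onto, and its kernel is the domain of
$L$. The expression $P-\lambda_0$ defines a surjection $N$ from $\hat H$ onto the
corresponding $L^2$-space, with kernel of dimension $km$. Its restriction
$L-\lambda_0$ to $\ker\beta$ is thus Fredholm of index zero.

Choose a bounded right inverse $R$ of $N$ and an isomorphism
$Y\colon\C^{km}\to\ker N$, in the first setting separately on each half-line. For
small $\zeta$, the columns of $Y(\zeta)=\sum_{i\geq0}\zeta^iR^iY$ form an
analytic basis of $\ker(N-\zeta)$. Put $F(\zeta)=\beta Y(\zeta)$. Then
$\det F(\zeta)$ equals $\E(\lambda_0+\zeta)$ up to an analytic factor without
zeros. Since $\ker(L-\lambda_0)=Y\ker F(0)$, the first claim follows.

A root $\lambda_0$ of finite order is consequently isolated in the spectrum. As
$L-\lambda_0$ is Fredholm, its Riesz projection has finite
rank~\cite[Theorem~IV.5.28]{Kato}, and this rank is $\dim\ker(L-\lambda_0)^p$ for
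large $p$. By induction on $p$, the solutions of $N^pu=0$ are
\begin{align*}
u=\sum_{i=0}^{p-1}R^iYc_{p-1-i}
\end{align*}
with uniquely determined $c_0,\ldots,c_{p-1}\in\C^{km}$. Such a $u$ lies in
$\ker(L-\lambda_0)^p$ exactly when $\beta N^qu=0$ for $0\leq q<p$. With
$c(\zeta)=\sum_ic_i\zeta^i$, the vector $\beta N^qu$ is the coefficient of
$\zeta^{p-1-q}$ in $F(\zeta)c(\zeta)$. Hence $\ker(L-\lambda_0)^p$ is isomorphic
to the solution space of $Fc\equiv0$ modulo $\zeta^p$. By the Smith normal form,
$F$ equals $\diag(\zeta^{\kappa_1},\ldots,\zeta^{\kappa_{km}})$ up to invertible
analytic factors on either side. The solution space therefore has dimension
$\sum_i\min\{p,\kappa_i\}$. For large $p$ this is $\sum_i\kappa_i$, the order of
$\det F$ at $0$.
\end{proof}

\end{document}
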